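\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}

\title[Smallest singular value of rectangular L\'evy matrices]
{The smallest singular value of rectangular L\'evy matrices:
a short proof of the sharp order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

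\begin{abstract}
Let $X$ be an $N\times n$ random matrix, $N\geq\delta n$ with $\delta>1$,
whose independent entries have tails of order $t^{-\alpha}$ for some
$\alpha\in(0,2)$. We give a short, self-contained proof that for every $D>0$,
with probability at least $1-n^{-D}$,
$$
C_1N^{\frac1\alpha}(\log n)^{\frac{\alpha-2}{2\alpha}}\leq\smin(X)\leq
C_2N^{\frac1\alpha}(\log n)^{\frac{\alpha-2}{2\alpha}}.
$$
This contains a theorem of Han and closes the logarithmic gap between his lower
bound and the upper bound of Bao, Lee and Xu. The entries need not be symmetric
or identically distributed, and the lower bound survives the addition of any
deterministic matrix. The proof uses no nets, small ball estimates or
universality theorems.
\end{abstract}

\maketitle

\section{Introduction}

We study the smallest singular value $\smin(X)=\min_{\|v\|_2=1}\|Xv\|_2$ of a
random matrix $X=(x_{ij})\in\RR^{N\times n}$ with independent entries. For
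i.i.d.\ centered entries of unit variance and $N/n\to\mathbf a>1$, the ratio
$\smin(X)/\sqrt n$ tends to $\sqrt{\mathbf a}-1$. Bai and Yin \cite{BY} proved
this under a fourth moment assumption, which Tikhomirov \cite{T15} later
removed.

Our entries have infinite variance. For fixed $\alpha\in(0,2)$,
$0<C_\ell<C_u$ and $T_0>0$, we assume that
\begin{equation}\label{tail}
C_\ell t^{-\alpha}\leq\PP(|x_{ij}|\geq t)\leq C_ut^{-\alpha}
\qquad\text{for all }t\geq T_0.
\end{equation}
In the i.i.d.\ case, Tikhomirov's moment-free estimate \cite{T16} gives
$\smin(X)\geq c\sqrt n$ with high probability. Bao, Lee and Xu \cite{BLX}
obtained an upper bound of order
$n^{1/\alpha}(\log n)^{(\alpha-2)/(2\alpha)}$ and asked for the true order.
Han showed that the power of $n$ in their bound is correct.

\begin{theorem}[{\cite[Theorem 1.5]{Han}}]\label{han}
Let $\delta>1$, $D>0$ and $N=\lceil\delta n\rceil$. Suppose that the entries of
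$X$ are i.i.d., symmetric, and satisfy \eqref{tail}. Then for $N\geq N_0$,
$$
\PP\Big(C_1n^{\frac1\alpha}(\log n)^{\frac{2(\alpha-2)}{\alpha}}\leq\smin(X)\leq
C_2n^{\frac1\alpha}(\log n)^{\frac{\alpha-2}{2\alpha}}\Big)\geq1-n^{-D}.
$$
Here $C_1,C_2>0$ depend only on $\alpha,\delta,C_\ell,C_u,D$, and $N_0$ depends
on these and on $T_0$.
\end{theorem}

The proof in \cite{Han}, the only one we know of, has two substantial parts.
The universality theorem of Brailovskaya and van Handel \cite{BvH} first
replaces the small entries by Gaussians. The argument of \cite{T16} is then
reworked for a Gaussian matrix with some entries frozen, which takes a
three-part decomposition of the sphere, nets, and small ball inequalities. The
error in the first part is responsible for the gap between the two powers of
$\log n$. It is conjectured in \cite{Han} that the upper bound is the true
order.

\subsection{Two-sided least singular value estimates}

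We give a proof that needs neither part, and that also settles the conjecture.

\begin{theorem}\label{main}
Let $\delta>1$, $D>0$ and $N\geq\delta n$. Suppose that the entries of $X$ are
independent and satisfy \eqref{tail}. Then for $n\geq n_0$,
$$
\PP\Big(C_1N^{\frac1\alpha}(\log n)^{\frac{\alpha-2}{2\alpha}}\leq\smin(X)\leq
C_2N^{\frac1\alpha}(\log n)^{\frac{\alpha-2}{2\alpha}}\Big)\geq1-n^{-D}.
$$
Here $C_1,C_2>0$ depend only on $\alpha,\delta,C_\ell,C_u,D$, and $n_0$ depends
on these and on $T_0$.
\end{theorem}

Theorem \ref{han} follows at once: there $n\leq N\leq(\delta+1)n$, and
$\frac{\alpha-2}{2\alpha}>\frac{2(\alpha-2)}{\alpha}$.

Once the large entries are frozen, $X$ is a matrix with bounded centered
entries plus a shift over which we have no control. We treat this model in two
steps.
\begin{enumerate}
\item Cut the columns into a bounded number of thin blocks. Every unit vector
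has a fixed share of its mass in one of them. Projecting away the other
columns, and the shift inside the block, leaves a matrix $PY$ with $P$ a
projection of large rank and $Y$ thin, bounded and centered.
\item Show that $PY$ is close to a multiple of an isometry when it acts, in
$L^2$, on vectors of low-degree polynomials in its own entries. This is a
second moment computation. Iterating it bounds a high trace moment, with no
counting of paths.
\end{enumerate}

Both steps build on earlier ideas. Projecting away the columns outside a set
$J$ goes back to Rudelson and Vershynin \cite{RV}, and removing the shift on
$J$ in the same way is due to Tikhomirov \cite[Proposition 3]{T16}. Here $J$
only runs through one fixed partition, so no net is needed. The second step
splits multiplication by an entry into creation, annihilation and
degree-preserving parts, a standard device of quantum probability. Bandeira,
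Boedihardjo and van Handel \cite{BBvH} bound the smallest singular value of a
free model by comparing its creation and annihilation parts. Operator methods
of this kind have recently been applied to random matrices themselves, by
Heidary \cite{Hei} for sparse subspace embeddings and by Bandeira, Kunisky,
Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW} for matrix concentration. We
claim no novelty for that method. Our contribution is the reduction of the
heavy-tailed problem to a case in which the method takes about a page. No
result of these papers is used in the proof.

\subsection{General perturbations and tail bounds}

The two halves of Theorem \ref{main} come from the following statements. As
there, the aspect ratio $N/n$ may diverge.

\begin{theorem}\label{lower}
Let $\delta>1$ and $N\geq\delta n$, and let $X$ have independent entries
satisfying \eqref{tail}. For every deterministic $B\in\RR^{N\times n}$ and
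every integer $1\leq k\leq c_2N$,
$$
\PP\Big(\smin(X+B)\leq c_1N^{\frac1\alpha}k^{\frac{\alpha-2}{2\alpha}}\Big)
\leq2n\,4^{-k}.
$$
Here $c_1>0$ depends only on $\alpha,\delta,C_\ell,C_u$, and $c_2>0$ depends on
these and on $T_0$.
\end{theorem}

Multiplying the entries by weights $a_{ij}\in[A_1,A_2]\subset(0,\infty)$ only
changes the constants in \eqref{tail}. The choice
$k=\lceil(D+2)\log N\rceil$ therefore gives \cite[Theorem 1.7]{Han} as well,
with the improved power of the logarithm.

\begin{proposition}\label{upper}
Let $X$ have independent entries satisfying \eqref{tail}. For
$N\geq n\geq n_1$,
$$
\PP\Big(\smin(X)>C_2N^{\frac1\alpha}(\log n)^{\frac{\alpha-2}{2\alpha}}\Big)
\leq e^{-\sqrt n/2}.
$$
Here $C_2$ depends only on $\alpha,C_\ell,C_u$, and $n_1$ depends on these and
on $T_0$.
\end{proposition}

\section{Proof of main results}

This section proves all the results above from Proposition \ref{thin}, whose
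proof occupies Section \ref{technical}. We write $M^*$ for the transpose of a
matrix or the adjoint of an operator, and $M_J$ for the submatrix formed by the
columns in $J$.

\subsection{Truncation}

We begin with a routine estimate on the entries below a level $b$.

\begin{lemma}\label{variance}
Let $x$ satisfy \eqref{tail}, and let $\eta$ have the law of $x$ conditioned on
$|x|<b$. There are $0<c_0\leq C_0$ depending only on $\alpha,C_\ell,C_u$, and
$b_0\geq T_0$ depending on these and on $T_0$, such that for $b\geq b_0$,
$$
c_0b^{2-\alpha}\leq\Var\eta\leq\EE\eta^2\leq C_0b^{2-\alpha}.
$$
\end{lemma}

\begin{proof}
Put $\theta=(C_\ell/2C_u)^{1/\alpha}<1$. For large $b$, \eqref{tail} gives
$$
\PP(|x|<\theta b/2)\geq\tfrac12,\qquad
\PP(\theta b\leq|x|<b)\geq(C_\ell\theta^{-\alpha}-C_u)b^{-\alpha}
=C_ub^{-\alpha}.
$$
The same lower bounds hold for $\eta$. With $\eta'$ an independent copy of
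$\eta$, we get
$\Var\eta=\frac12\EE(\eta-\eta')^2\geq\frac12C_ub^{-\alpha}(\theta b/2)^2$.
Also
$$
\EE\eta^2\leq2\int_0^b2t\,\PP(|x|\geq t)\,dt
\leq2T_0^2+\frac{4C_u}{2-\alpha}b^{2-\alpha},
$$
and $2T_0^2\leq b^{2-\alpha}$ for large $b$.
\end{proof}

\subsection{The upper bound}

It is enough to find one short column. The idea is from \cite{BLX}, and we
follow the version in \cite{Han}.

\begin{proof}[Proof of Proposition \ref{upper}]
Let $b=(4C_uN/\log n)^{1/\alpha}$, which exceeds $b_0$ for large $n$. All
entries of a given column are smaller than $b$ in absolute value with
probability at least $(1-\frac{\log n}{4N})^N\geq n^{-1/2}$. Conditionally on
this, Lemma \ref{variance} and Markov's inequality show that the column has
norm at most
$$
\sqrt{2C_0Nb^{2-\alpha}}=:C_2N^{\frac1\alpha}(\log n)^{\frac{\alpha-2}{2\alpha}}
$$
with probability at least $1/2$. The columns are independent, so the
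probability that none is this short is at most
$(1-\frac12n^{-1/2})^n\leq e^{-\sqrt n/2}$. Finally, $\smin(X)$ is at most the
norm of any column.
\end{proof}

\subsection{The lower bound: removing the shift}

The next proposition concerns a thin matrix with no shift.

\begin{proposition}\label{thin}
Let $Y=(y_{ij})\in\RR^{N\times m}$ have independent centered entries with
$|y_{ij}|\leq1$ and variances $s_{ij}$. Let $P$ be a deterministic orthogonal
projection on $\RR^N$, let $k\geq1$ be an integer, and let $d\geq800k$. If
\begin{equation}\label{thinhyp}
\sum_iP_{ii}s_{ij}\geq d\quad\text{for all }j,\qquad
\sum_js_{ij}\leq\frac d{400}\quad\text{for all }i,
\end{equation}
then $\PP\big(\smin(PY)\leq\frac12\sqrt d\big)\leq m\,4^{-k}$.
\end{proposition}

It implies a bound for every aspect ratio larger than one and every shift. The
bound applies down to sparsity $p\asymp(\log n)/N$, the scale reached for
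centered matrices in \cite{DZ}.

\begin{theorem}\label{shifted}
Let $\kappa\in(0,1)$, $K\geq1$, $0<p\leq1/K$ and $N-n\geq\kappa N$. Let
$Y\in\RR^{N\times n}$ have independent centered entries with $|y_{ij}|\leq1$
and variances $s_{ij}\leq Kp$. Suppose that in each column at most
$\kappa N/2$ entries have $s_{ij}<p$. If $k\geq1$ is an integer with
$\kappa Np\geq1600k$, then for every deterministic $B\in\RR^{N\times n}$,
$$
\PP\Big(\smin(Y+B)\leq\frac{\kappa}{140}\sqrt{Np/K}\Big)\leq n\,4^{-k}.
$$
\end{theorem}

\begin{proof}
Put $d=\kappa Np/2\geq800k$ and $\varepsilon=\kappa/(800K)$. Since
$\varepsilon N\geq2/(Kp)\geq2$, we can partition $\{1,\dots,n\}$ into
$L\leq3/\varepsilon$ blocks of size at most $\varepsilon N$.

Fix a block $J$. Consider the span of the columns of $Y+B$ outside $J$ and the
columns of $B$ inside $J$. It has dimension at most $n$. Let $P=P^{(J)}$ be the
orthogonal projection onto its orthogonal complement. Then $P$ is independent
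of $Y_J$, we have $\tr P\geq\kappa N$, and for all $v\in\RR^n$,
\begin{equation}\label{project}
\|(Y+B)v\|_2\geq\|P(Y+B)v\|_2=\|PY_Jv_J\|_2,
\end{equation}
where $v_J$ is the restriction of $v$ to $J$. As $0\leq P_{ii}\leq1$,
$$
\sum_iP_{ii}s_{ij}\geq p\Big(\tr P-\frac{\kappa N}2\Big)\geq d,\qquad
\sum_{j\in J}s_{ij}\leq\varepsilon NKp=\frac d{400}.
$$
So Proposition \ref{thin} applies to $Y_J$, conditionally on the other columns.
Summing the failure probabilities $|J|4^{-k}$, we find that with probability at
least $1-n4^{-k}$ every block satisfies $\smin(P^{(J)}Y_J)>\frac12\sqrt d$.

Each unit vector $v$ has $\|v_J\|_2\geq L^{-1/2}$ for some block $J$. On the
event just described, \eqref{project} therefore gives
$$
\smin(Y+B)>\frac12\sqrt{\frac dL}\geq\frac\kappa2\sqrt{\frac{Np}{4800K}}
\geq\frac{\kappa}{140}\sqrt{Np/K}.\qedhere
$$
\end{proof}

\subsection{Return to heavy tails}

\begin{proof}[Proof of Theorem \ref{lower}]
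Set
$$
\kappa=1-\frac1\delta,\qquad K=\frac{C_0}{c_0},\qquad
b=\Big(\frac{c_0\kappa N}{6400k}\Big)^{1/\alpha},\qquad
p=\frac{c_0}4b^{-\alpha},
$$
so that $\kappa Np=1600k$. Choose $c_2\leq1$ so small that $k\leq c_2N$ forces
$b\geq b_0$, $Kp\leq1$ and $C_ub^{-\alpha}\leq8^{-2/\kappa}$.

Call an entry \emph{large} if $|x_{ij}|\geq b$. A union bound over columns and
sets of rows shows that the probability of some column having more than
$\kappa N/2$ large entries is at most
$$
n\,2^N(C_ub^{-\alpha})^{\kappa N/2}\leq n\,4^{-N}\leq n\,4^{-k}.
$$

Condition on the positions and values of the large entries, and suppose that no
column has more than $\kappa N/2$ of them. The other entries remain
independent, each with its law conditioned on $|x_{ij}|<b$. Let $\overline X$
be the mean of $X$ under this conditional law, and write
$$
X+B=2b\,(Y+B'),\qquad Y=\frac{X-\overline X}{2b},\qquad
B'=\frac{\overline X+B}{2b}.
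$$
Now $B'$ is deterministic, and the entries of $Y$ are independent, centered and
bounded by $1$. They vanish at the large positions. Elsewhere their variances
lie in $[p,Kp]$, by Lemma \ref{variance}. By Theorem \ref{shifted}, outside an
event of conditional probability at most $n4^{-k}$,
$$
\smin(X+B)>\frac{2b\kappa}{140}\sqrt{Np/K}=\frac47\,b\sqrt{\kappa k/K}
=:c_1N^{\frac1\alpha}k^{\frac{\alpha-2}{2\alpha}}.
$$
Adding the two failure probabilities completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{lower} with $B=0$ and $k=\lceil(D+2)\log n\rceil$. For large
$n$ we have $k\leq(D+3)\log n\leq c_2N$. The lower bound, with
$C_1=c_1(D+3)^{(\alpha-2)/(2\alpha)}$, thus fails with probability at most
$2n^{-D-1}$. Proposition \ref{upper} gives the upper bound, and
$2n^{-D-1}+e^{-\sqrt n/2}\leq n^{-D}$ for large $n$.
\end{proof}

\begin{remark}[Regularly varying tails]
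Suppose instead that $N=\lfloor\delta n\rfloor$ and that the entries are
i.i.d.\ and symmetric, with $\overline F(t)=\PP(|x_{ij}|\geq t)$ regularly
varying of index $-\alpha$. By Karamata's theorem and asymptotic inversion
\cite[Theorems 1.5.11 and 1.5.12]{BGT}, we have
$\Var\eta\sim\frac{\alpha}{2-\alpha}b^2\overline F(b)$, and for any $A>0$ there
is a regularly varying sequence $b_n$ of index $1/\alpha$ with
$N\overline F(b_n)\sim A\log n$. For $A$ large, the proof of Theorem
\ref{lower} runs with $b=b_n$, $K=1$, $p=\Var\eta/(4b^2)$,
$\kappa=\frac12(1-1/\delta)$ and $k=\lceil(D+2)\log n\rceil$. It gives
$\smin(X)\geq c\,b_n\sqrt{\log n}$ with probability at least $1-n^{-D}$ for
large $n$, which recovers \cite[Theorem 1.6]{Han}.
\end{remark}

\section{Proof of technical results}\label{technical}

It remains to prove Proposition \ref{thin}. Throughout, $Y$ is an $N\times m$
matrix with independent centered entries, $|y_{ij}|\leq1$, and variances
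$s_{ij}\leq1$. We work in the real space $L^2$ of square-integrable functions
of $Y$. For vectors $F,G$ of such functions we put
$\langle F,G\rangle=\EE\sum_jF_jG_j$ and $\|F\|^2=\langle F,F\rangle$.

\subsection{Functions of low degree: preliminaries}

For a position $e=(i,j)$, let $E_e$ be the operator that averages over the
entry $y_e$, and let $\Delta_e=1-E_e$. These are commuting orthogonal
projections on $L^2$. Hence the projections
$$
\Pi_S=\prod_{e\in S}\Delta_e\prod_{e\notin S}E_e,
$$
indexed by sets $S$ of positions, are mutually orthogonal and sum to the
identity. This is the Hoeffding, or Efron--Stein, decomposition \cite{Hoe,ES}.

We say that $f\in L^2$ has \emph{degree at most $q$} if it is a sum of
functions in $L^2$ each depending on at most $q$ entries. A vector has degree
at most $q$ if all its coordinates do. For such $f$ we have $\Pi_Sf=0$ whenever
$|S|>q$, so
\begin{equation}\label{number}
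\sum_e\|\Delta_ef\|^2=\sum_S|S|\,\|\Pi_Sf\|^2\leq q\|f\|^2.
\end{equation}

Regard $y_e$ as a multiplication operator. It is self-adjoint, of norm at most
$1$, and $E_ey_eE_e=0$ because the entry is centered. Expanding
$\Delta_ey_e\Delta_e$ gives
\begin{equation}\label{split}
y_e=a_e^*+a_e+g_e,\qquad\text{where}\quad
a_e^*=y_eE_e,\quad a_e=E_ey_e,\quad g_e=\Delta_ey_e\Delta_e.
\end{equation}
By independence, any two of these operators attached to different positions
commute. Moreover $a_e=a_e\Delta_e$, so
\begin{equation}\label{basic}
\|a_ef\|\leq\|\Delta_ef\|,\qquad
\|a_e^*f\|^2=s_e\|E_ef\|^2=s_e\|f\|^2-s_e\|\Delta_ef\|^2.
\end{equation}
For $F=(F_1,\dots,F_m)$, the splitting \eqref{split} gives
$YF=\cC F+\cA F+\cG F$, where
$$
(\cC F)_i=\sum_ja_{ij}^*F_j,\qquad(\cA F)_i=\sum_ja_{ij}F_j,\qquad
(\cG F)_i=\sum_jg_{ij}F_j.
$$

\subsection{Estimates for the three parts}

On vectors of low degree, the size of $\cC$ is governed by the column sums of
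the variances, that of $\cA$ by the row sums, and that of $\cG$ by the degree
alone. For a thin matrix, $\cC$ dominates.

\begin{lemma}\label{three}
Let $P$ be a deterministic orthogonal projection on $\RR^N$, and put
$d_j=\sum_iP_{ii}s_{ij}$ and $r=\max_i\sum_js_{ij}$. If $F$ has degree at most
$q$, then
\begin{enumerate}
\item[(a)] $\big|\,\|P\cC F\|^2-\sum_jd_j\|F_j\|^2\big|\leq3q\|F\|^2$;
\item[(b)] $\|\cA F\|^2\leq(r+3q)\|F\|^2$;
\item[(c)] $\|\cG F\|^2\leq q\|F\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have
$$
\|P\cC F\|^2=\sum_{i,i',j,j'}P_{ii'}\,
\langle a_{ij}^*F_j,\,a_{i'j'}^*F_{j'}\rangle.
$$
If $(i,j)\neq(i',j')$, then $a_{ij}$ commutes with $a_{i'j'}^*$, and the inner
product equals $\langle a_{i'j'}F_j,a_{ij}F_{j'}\rangle$. If $(i,j)=(i',j')$,
it is given by \eqref{basic}. Introduce the vectors
$U_{jj'}=(a_{ij}F_{j'})_{1\leq i\leq N}$. Then
$$
\|P\cC F\|^2-\sum_jd_j\|F_j\|^2=\sum_{j,j'}\langle U_{jj'},PU_{j'j}\rangle
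-\sum_{i,j}P_{ii}\big(s_{ij}\|\Delta_{ij}F_j\|^2+\|a_{ij}F_j\|^2\big),
$$
where the terms $\|a_{ij}F_j\|^2$ cancel the contribution of $(i,j)=(i',j')$ to
the first sum on the right. By Cauchy--Schwarz, \eqref{basic} and
\eqref{number}, that first sum is bounded in absolute value by
$$
\sum_{j,j'}\|U_{jj'}\|^2=\sum_{j'}\sum_e\|a_eF_{j'}\|^2\leq q\|F\|^2.
$$
The second sum lies between $0$ and
$2\sum_{i,j}\|\Delta_{ij}F_j\|^2\leq2q\|F\|^2$.

(b) The function $a_ef$ depends only on entries on which $f$ depends, so
$G=\cA F$ has degree at most $q$. The adjoint
$(\cA^*G)_j=\sum_ia_{ij}^*G_i$ is the operator $\cC$ of the transposed matrix
$Y^*$. Part (a) for $Y^*$, with the identity as the projection, gives
$\|\cA^*G\|^2\leq(r+3q)\|G\|^2$. Hence
$$
\|G\|^2=\langle\cA^*G,F\rangle\leq\sqrt{r+3q}\,\|G\|\,\|F\|.
$$

(c) The operator $g_e$ has norm at most $1$, commutes with $E_{e'}$ for
$e'\neq e$, and satisfies $g_eE_e=E_eg_e=0$. So it commutes with every $\Pi_S$,
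and $g_e\Pi_S=0$ unless $e\in S$. If $S$ has $n_i(S)$ positions in row $i$,
Cauchy--Schwarz gives
$$
\|\Pi_S(\cG F)_i\|^2=\Big\|\sum_{j:\,(i,j)\in S}g_{ij}\Pi_SF_j\Big\|^2
\leq n_i(S)\sum_j\|\Pi_SF_j\|^2.
$$
Sum over $i$ and $S$, using $\sum_in_i(S)=|S|$ and \eqref{number}.
\end{proof}

\subsection{The thin matrix: conclusion}

\begin{proof}[Proof of Proposition \ref{thin}]
Multiplying column $j$ of $Y$ by $\sqrt{d/d_j}\leq1$ preserves the hypotheses
and does not increase $\smin(PY)$. We may therefore assume that $d_j=d$ for all
$j$.

Let $F$ have degree at most $q=2k$, with $\|F\|=1$. Both $q$ and $r$ are at
most $d/400$, so Lemma \ref{three} yields
$$
0.99\sqrt d\leq\|P\cC F\|\leq1.01\sqrt d,\qquad
\|\cA F\|\leq0.1\sqrt d,\qquad\|\cG F\|\leq0.05\sqrt d.
$$
Thus $0.84\sqrt d\leq\|PYF\|\leq1.16\sqrt d$. In terms of the symmetric
$m\times m$ random matrix $H=d^{-1}Y^*PY-I$, this gives
$|\langle F,HF\rangle|\leq\frac38$. By polarization,
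\begin{equation}\label{form}
|\langle G,HF\rangle|\leq\tfrac38\|G\|\,\|F\|
\qquad\text{for all $F,G$ of degree at most $2k$.}
\end{equation}

The entries of $H$ are quadratic polynomials in the entries of $Y$. So for a
deterministic unit vector $u\in\RR^m$, the vector $H^\ell u$ has degree at most
$2\ell$. For $0\leq\ell<k$ we may take $F=H^\ell u$ and $G=H^{\ell+1}u$ in
\eqref{form}, and we obtain $\|H^{\ell+1}u\|\leq\frac38\|H^\ell u\|$. Letting
$u$ run through the standard basis $u_1,\dots,u_m$, we conclude that
$$
\EE\tr H^{2k}=\sum_{j=1}^m\|H^ku_j\|^2\leq m\,(3/8)^{2k}.
$$
If $\smin(PY)\leq\frac12\sqrt d$, then $H$ has an eigenvalue at most $-3/4$,
and so $\tr H^{2k}\geq(3/4)^{2k}$. By Markov's inequality this has probability
at most $m\,4^{-k}$.
\end{proof}

\end{document}
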